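# Tame blocks and maximal tori: a short proof of Macgregor's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macgregor showed that seven families in Erdmann's classification of tame algebras do not occur as blocks of finite groups, apart from some cases of small defect. We give a shorter proof of the full theorem. For groups of Lie type we restrict the characters of a block to maximal tori and compare the result with the generalised decomposition numbers of Brauer and Olsson. This replaces the Bonnafé–Rouquier reduction and the subsequent analysis of each Lie type.

## 1. Introduction

All blocks are 2-blocks. Table 1 gives the decomposition matrices of the classes in question [Er]. Each string is a row of the matrix. The defect group has order $2^n$, and the row of height one occurs $2^{n-2}-1$ times.

**Table 1.**

| defect group | class | range | height $0$ | height $1$ | height $n-2$ |
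|---|---|---|---|---|---|
| dihedral | $(3B)$ | $n\ge4$ | 100, 110, 101, 111 | 010 | |
| generalised quaternion | $(3B)$ | $n\ge5$ | 100, 110, 101, 111 | 010 | 211, 001 |
| semidihedral | $(3H)$ | $n\ge4$ | 100, 010, 001, 111 | 110 | 011 |
| semidihedral | $(3B_2)$ | $n\ge5$ | 100, 110, 101, 111 | 010 | 211 |
| semidihedral | $(3C_{2,1})$ | $n\ge5$ | 100, 010, 101, 011 | 001 | 111 |
| semidihedral | $(2B_4)$ | $n\ge4$ | 10, 10, 01, 01 | 11 | |
| semidihedral | $(2B_1)$ | $n\ge5$ | 10, 10, 11, 11 | 01 | |

**Theorem** (Macgregor [M, Theorem 1.1]). *No block of a finite group has the defect group and decomposition matrix of a line of Table 1, with $n$ in the stated range.*

Together with [Er] and [Ei], this determines the blocks with dihedral defect group $D$ of order at least 8, up to Morita equivalence over an algebraically closed field $k$. They are $kD$ and the principal blocks of $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$, for odd $q$ with Sylow 2-subgroup $D$, and the principal block of $A_7$ when $|D|=8$.

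**Previous work.** The only proof of the full theorem known to me is Macgregor's. The recent papers [EEKLS] on quaternion blocks and [KLTY] on dihedral blocks of maximal defect quote it.

Macgregor reduces to quasisimple groups using Picard groups of blocks, and then to quasi-isolated blocks using the theorems of Bonnafé, Dat and Rouquier. He treats these type by type, with the Kessar–Malle tables and computer searches through character degrees in types $E_6$ and $E_8$. The class $(2B_1)$ needs a second case analysis, over Levi subgroups and outer automorphisms.

**What is new.** The proof below uses none of those tools. It has three new steps.

1. Three formulas of Deligne and Lusztig locate the characters of a tame block that have semisimple labels of odd order (§3). This settles the dihedral class and $(2B_4)$ for all Lie types in odd characteristic at once.
2. The other classes with three simple modules are excluded by the 2-part of the degree of one virtual projective character (§5.1). This includes a direct proof of the quaternion case.
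3. One parity argument treats all outer automorphisms for $(2B_1)$ (§5.2).

Like [M], we use the classification of finite simple groups and published tables for sporadic groups and exceptional covers. Steps 2 and 3 also use Jordan decomposition and Enguehard's list of unipotent 2-blocks, which the dihedral case does not need. Our reduction (§7) uses the Külshammer–Puig theorem and the solvability of outer automorphism groups of simple groups. It borrows three short arguments from [M, §4], which are proved again here: the possible intersections with normal subgroups, the count in odd index, and the splitting in index two.

We write $m_2$ for the 2-part of an integer $m$. A generalised character is called *projective* if it vanishes on elements of even order. Its degree is then divisible by the 2-part of the group order. For standard block theory see [Na].

## 2. The characters of a tame block

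Let $B$ be a block of a finite group $X$ whose defect group $D$ is dihedral, semidihedral or generalised quaternion of order $2^n\ge16$. Put $N=2^{n-1}$. Let $C=\langle x\rangle$ be the cyclic subgroup of order $N$, let $z$ be its involution, and let $\epsilon$ be its character of order two. For $\lambda\in\mathrm{Irr}(C)$, let $\lambda'$ be the conjugate of $\lambda$ under $D\setminus C$.

We quote the following from Brauer [Br] and Olsson [Ol]. We have $l(B)\le3$. There are four irreducible characters of height zero. There are $N/2-1$ of height one, and these have a common degree. All others have height $n-2$. The blocks in Table 1 have one of four types.

| type | $D$ | $l(B)$ | height $n-2$ | elements of $D$ that are all $X$-conjugate |
|---|---|---|---|---|
| D3 | dihedral | 3 | none | involutions |
| Q3 | quaternion | 3 | $\xi,\xi'$ | elements of order 4 |
| S3 | semidihedral | 3 | $\xi$ | involutions; elements of order 4 |
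| S2 | semidihedral | 2 | none | involutions |

In these types the nontrivial subsections $(u,b_u)$ are represented by the $D$-classes of elements $1\ne u\in C$. In type S2 there is one more, given by an element $y\notin C$ of order 4.

After multiplying the irreducible characters by suitable signs, we can name those of height zero $\chi_1,\dots,\chi_4$ and those of height one $\psi_\lambda=\psi_{\lambda'}$, where $\lambda^2\ne1$, so that the generalised decomposition numbers are as follows. Columns for absent characters are omitted.

| | $\chi_1$ | $\chi_2$ | $\chi_3$ | $\chi_4$ | $\psi_\lambda$ | $\xi$ | $\xi'$ |
|---|---|---|---|---|---|---|---|
| $u\in C\setminus\{1\}$ | $1$ | $1$ | $\epsilon(u)$ | $\epsilon(u)$ | $\lambda(u)+\lambda'(u)$ | $0$ | $0$ |
| $\omega$ | $1$ | $-1$ | $-1$ | $1$ | $0$ | $2$ | $0$ |
| $\omega'$ | $1$ | $-1$ | $1$ | $-1$ | $0$ | $0$ | $2$ |

The table is read as follows.

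- For $u\in C$ of order at least 4, the block $b_u$ has one Brauer character, and its numbers are $\pm$ row $u$.
- In type S2, the same holds for $y$ with row $\omega$.
- The numbers for $z$ span the same space as row $z$, together with $\omega$ in type S3, or with $\omega,\omega'$ in type Q3.

**The symbols $\chi_i,\psi_\lambda,\xi,\xi'$ always include their signs**, so their degrees may be negative.

The renumberings $(12)(34)$ and $(13)(24)$ preserve the table up to signs of rows. For this one adjusts the signs of $\xi,\xi'$ and, in the second case, replaces $\lambda$ by $\lambda\epsilon$. So any character of height zero may be called $\chi_1$.

The *level* of a group element is the order of its 2-part. By Brauer's second main theorem, a linear relation between characters of $B$ holds at level $m>1$ if it holds in all rows attached to elements of order $m$. All characters of $B$ vanish at levels above $N$.

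**Lemma 2.1.** *Let $B$ have one of the four types.*

(a) *At level 1 we have $\psi_\lambda=\chi_1+\chi_2=\chi_3+\chi_4$. When $\xi,\xi'$ exist, we also have $\xi=\chi_3-\chi_1$ and $\xi'=\chi_4-\chi_1$ there.*

(b) *At level $N$ we have $\chi_1=\chi_2=-\chi_3=-\chi_4$. At every other level, $\chi_1+\chi_2=\chi_3+\chi_4$. The four $\chi_i$ agree at level $N/2$, unless the type is S2 and $n=4$. In type S2 they agree at level 2.*

(c) *The function $\psi_\lambda$ equals $\lambda(z)(\chi_1+\chi_2)$ at level 2. It vanishes at level $4|\ker\lambda|$, which is at most $N$.*

(d) *If $l(B)=3$, then*
$$\Phi=\chi_1-\chi_2-\xi-\xi'\qquad\text{and}\qquad\Phi'=\chi_3-\chi_4+\xi-\xi'$$
*are projective, with absent terms omitted. In type S2, $\chi_2+\chi_4+\sum\psi$ is projective, where the sum is over the distinct $\psi_\lambda$.*

(e) *The function $\chi_1$ takes a single nonzero value on the generators of $C$. In type S2, $(\chi_1-\chi_2)(y)\ne0$.*

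*Proof.* Part (a) says that the rows are orthogonal to the ordinary decomposition numbers. Parts (b)–(d) are read off from the table.

Every $B$-subsection $(x,e)$ is conjugate to some $(x^i,b_x)$ with $i$ odd. The corresponding numbers for $\chi_1$ are rational and Galois conjugate, hence equal. So $\chi_1(x)$ is a nonzero integer, and therefore equals $\chi_1(x^i)$ for odd $i$.

Only $(y,b_y)$ contributes to $(\chi_1-\chi_2)(y)$. It contributes $\pm2\varphi(1)$, where $\varphi$ is the Brauer character of $b_y$. ∎

## 3. Restriction to tori

In §§3–5, $\mathbf G$ is a simple simply connected algebraic group in odd characteristic $p$, with a Frobenius map $F$ over $\mathbb F_q$. Put $G=\mathbf G^F$, and let $Z$ be the Sylow 2-subgroup of $Z(G)$. Let $S$ be a quasisimple central quotient of $G$ whose centre has odd order. Class functions on $S$ are inflated to $G$.

For an $F$-stable maximal torus $\mathbf T$, put $T=\mathbf T^F$. Let $A_T$ be the image in $S$ of the Sylow 2-subgroup of $T$. For a class function $f$ on $S$, its Deligne–Lusztig restriction
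$$\sum_{\theta\in\mathrm{Irr}(T)}\langle f,R_T^G\theta\rangle\,\theta$$
defines a function $f_T$ on $A_T$. We use three facts.

**(T1)** *If $f$ vanishes at level $m$, then $f_T$ vanishes on elements of order $m$.*

Indeed, by the character formula [DL, Theorem 4.2], $f_T(t)$ is a linear combination of values $f(tv)$ with $v$ unipotent and commuting with $t$.

**(T2)** *For $\chi\in\mathrm{Irr}(S)$ there is a power $o(\chi)$ of 2 such that every $\chi_T$ is an integral combination of characters of order exactly $o(\chi)$.*

Indeed, all $\theta$ with $\langle\chi,R_T^G\theta\rangle\ne0$ are geometrically conjugate [DL, Corollary 6.3], so they have the same order. We let $o(\chi)$ be its 2-part.

**(T3)** *For a 2-element $u\in S$,*
$$\mathrm{St}(u)f(u)=\sum_{\mathbf T:\ u\in A_T}\varepsilon_{\mathbf G}\varepsilon_{\mathbf T}\,f_T(u).$$

This is [DL, 7.5–7.6]. The $\varepsilon$'s are signs, and the Steinberg value $\mathrm{St}(u)$ is a nonzero integer.

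For a block $B$ of $S$ put
$$I=\{\chi\in\mathrm{Irr}(B):o(\chi)=1\}.$$
These are the characters of $B$ whose semisimple label has odd order. We ignore signs when saying that a character lies in $I$. By (T2), **$\chi_T$ is constant for $\chi\in I$, and has sum zero over $A_T$ for every other $\chi\in\mathrm{Irr}(B)$.** Summing (T3) over $u$ gives the next lemma.

**Lemma 3.1.** *If $f\in\mathbb Z\,\mathrm{Irr}(B)$ has no constituent in $I$, then $\sum_u\mathrm{St}(u)f(u)=0$, where $u$ runs over the 2-elements of $S$. If $f$ is also projective, then $f(1)=0$.* ∎

Such use of Deligne–Lusztig restriction in block theory goes back to Broué–Michel [BM] and Geck–Hiss [GH].

**Proposition 3.2.** *Let $B$ be a block of $S$ of one of the four types. The numbering can be chosen so that:*

- *$\chi_1\in I$;*
- *none of $\chi_3,\chi_4,\psi_\lambda$ lies in $I$;*
- *$\chi_2\in I$, unless the type is S2 and $n=4$.*

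*Proof.* Consider $\chi_1+\chi_2-\chi_3-\chi_4$ on 2-elements. By Lemma 2.1(b),(e), it takes one nonzero value on the conjugates of generators of $C$, and vanishes elsewhere. The rational character $\mathrm{St}$ is constant on those conjugates. So Lemma 3.1 shows that some $\chi_i$ lies in $I$. Call it $\chi_1$.

By (T3) we can choose $\mathbf T$ with $x\in A=A_T$ such that $(\chi_1)_T$ is a nonzero constant $\kappa$.

By Lemma 2.1(b) and (T1), the functions $(\chi_3)_T$ and $(\chi_4)_T$ take the value $-\kappa$ at $x$, and the value $\kappa$ at $x^2$ or at $z$. They are not constant, so $\chi_3,\chi_4\notin I$.

Leave aside type S2 with $n=4$ for this paragraph. Then $(\chi_1-\chi_2)_T$ is supported on the subgroup $A_0=\{a\in A:a^{N/4}=1\}$. So all characters of $A/A_0$ occur in it with the same multiplicity. Since $x$ has order 4 modulo $A_0$, these include characters of orders 1, 2 and 4. By (T2) at most two orders occur, so the common multiplicity is zero. Hence the trivial character occurs in $(\chi_2)_T$ with multiplicity $\kappa$. Thus $\chi_2\in I$ and $(\chi_2)_T=\kappa$.

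In every case we now have $(\chi_1+\chi_2)_T(z)=2\kappa$; in type S2 this follows directly from Lemma 2.1(b). By Lemma 2.1(c), $(\psi_\lambda)_T$ is nonzero at $z$ and zero at another power of $x$. So $\psi_\lambda\notin I$. ∎

We keep this numbering from now on.

**Corollary 3.3.** *In type D3 we have $\chi_3(1)=\chi_4(1)$. No block of $S$ lies in the dihedral class $(3B)$, in $(2B_4)$ or in $(2B_1)$, within the ranges of Table 1.*

*Proof.* In type D3, apply Lemma 3.1 to $\Phi'=\chi_3-\chi_4$. This gives $\chi_3(1)=\chi_4(1)$. So $\chi_3$ and $\chi_4$ have the same sign. By Lemma 2.1(a), the characters of height one are then reducible modulo 2. This excludes $(3B)$.

In type S2, Lemma 2.1(e) and (T3) give a torus with $(\chi_1-\chi_2)_T(y)\ne0$. This function vanishes at $y^2$, so $\chi_2\notin I$. Proposition 3.2 now forces $n=4$, which excludes $(2B_1)$.

In class $(2B_4)$, Lemma 2.1(a) and Table 1 show that all the $\chi_i$ and $\psi_\lambda$ have the same sign. So $\chi_2+\chi_4+\sum\psi$ is projective, has nonzero degree, and has no constituent in $I$. This contradicts Lemma 3.1. ∎

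## 4. Blocks for which $I$ is small

We quote two facts about unipotent characters in odd characteristic. Call such a character *principal* if it lies in the principal 2-block. Unipotent characters of a connected reductive group are products over its $F$-simple components, and a product is principal exactly when all its factors are.

**(U1)** ([En, Théorème A and §3.2]; see also [CE, Theorem 21.14].) In classical types and in ${}^3D_4$, all unipotent characters are principal. The nonprincipal ones in the other types are as follows.

- In $G_2$ and $F_4$ they have defect zero.
- In $E_6$ and ${}^2E_6$ there are two. They are complex conjugate and have defect zero.
- In $E_7$ they lie in two blocks. Each contains exactly two unipotent characters, which form a Harish-Chandra series and have degree ratio $q^9$. The two series are complex conjugate.
- In $E_8$, each nonprincipal unipotent block has defect zero or contains at least six unipotent characters.

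**(U2)** ([Ca, §§13.8–13.9], with (U1).) In type $A_1$ there are two unipotent degrees, and both are odd. In types $A_2$ and ${}^2A_2$ the degrees are $1$, $Q(Q+1)$ and $|Q|^3$, where $Q=\pm q^a$ and the minus sign is the unitary case. Every other $F$-simple type has at least five distinct principal unipotent degrees.

Write $\chi^*$ for the irreducible character that is $\pm$ the Alvis–Curtis dual of $\chi$. It lies in the same Harish-Chandra series as $\chi$. For duality and Harish-Chandra theory see [GM, Chapter 3].

**Proposition 4.1.** *Let $B$ be any block of $S$.*

(a) *Suppose $|I|\le4$ and two different heights occur in $I$. Then $I$ contains three characters with degrees in the ratio $1:Q(Q+1):|Q|^3$, for some $Q=\pm q^a$.*

(b) *Suppose $I=\{\chi,\chi'\}$, where $\chi(1)\ne\chi'(1)$ and $\chi+\chi'$ is projective for $S$. Then $\chi'=\chi^*$, and $\chi+\chi'=R_M^G\mu$ for a cuspidal pair $(M,\mu)$.*

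*Proof.* **Setting.** Characters with labels of odd order are trivial on $Z$. So $I$ is also the set of such characters in the block of $G$ containing $\mathrm{Irr}(B)$. By [BM], $I$ lies in a single Lusztig series $\mathcal E(G,s)$.

Take a regular embedding $\mathbf G\le\tilde{\mathbf G}$ and an $F$-fixed lift $\tilde s$ of $s$ of odd order. The group $\mathbf H=C_{\tilde{\mathbf G}^*}(\tilde s)$ is connected. Put $H=\mathbf H^F$.

Jordan decomposition [Lu, Theorem 4.23] is a bijection $\gamma\mapsto\tilde\chi_\gamma$ from the unipotent characters of $H$ to $\mathcal E(\tilde G,\tilde s)$. It multiplies degrees by a constant and satisfies
$$\langle\tilde\chi_\gamma,R_w\rangle=\langle\gamma,R^H_w\rangle .$$
Here $w$ runs over the Weyl group of $\mathbf H$ and labels a torus $T_w$. We write $R_w^H=R^H_{T_w}1$, and $R_w$ is the corresponding Deligne–Lusztig character of $\tilde G$ with label $\tilde s$, suitably signed. The averages of the $R_w$ and of the $R_w^H$ are $\tilde\chi_1$ and $1_H$.

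We also use the following standard facts [GM, §§1.7, 2.6]. The set $\mathcal E(G,s)$ consists of the constituents of the restrictions of the $\tilde\chi_\gamma$, and these restrictions are multiplicity free. Let $\Lambda\le\mathrm{Irr}(\tilde G/G)$ be the stabiliser of $\mathcal E(\tilde G,\tilde s)$. The number of constituents of $\tilde\chi_\gamma$ on $G$ is the order of its stabiliser in $\Lambda$. Since $s$ has odd order, $\Lambda$ has odd order, and it is trivial outside types $A$ and $E_6$.

Let $d$ denote multiplication by the characteristic function of the elements of odd order. The character formula gives
$$dR_T(\theta)=|T|_2^{-1}\sum_\lambda R_T(\theta\lambda),$$
where $\lambda$ runs over the characters of 2-power order. Hence, for $f$ in the span of $\mathcal E(\tilde G,\tilde s)$,
$$\langle df,R_w\rangle=\langle f,R_w\rangle/|T_w|_2. \tag{1}$$
The same formula holds in $H$. Averaging over $w$ gives
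$$\langle d\tilde\chi_\gamma,\tilde\chi_1\rangle=\langle d\gamma,1_H\rangle.$$
The right side is nonzero for principal $\gamma$ [Na, Corollary 3.25]. So all $\tilde\chi_\gamma$ with $\gamma$ principal lie in one block. This way of comparing blocks follows Cabanes and Enguehard [CE].

There are three cases.

*Case 1: some member of $I$ lies under a $\tilde\chi_\gamma$ with $\gamma$ principal.* Then every $\tilde\chi_\gamma$ with $\gamma$ principal lies over a member of $I$. Characters of $\tilde G$ of different degrees have disjoint restrictions to $G$. So $H$ has at most $|I|\le4$ principal unipotent degrees. A component $A_2$ together with another component would give at least three odd and two even degrees. Hence, by (U2), either all components have type $A_1$, or there is a single component, of type $A_2$ or ${}^2A_2$.

Outside Case 1, $\mathbf H$ has a component of exceptional type, by (U1).

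*Case 2: not Case 1, and $s=1$.* By (U1) and (U2), either $|I|=1$, or $I$ is one of the two Harish-Chandra series in $E_7$.

*Case 3: not Case 1, and $s\ne1$.* Then $\mathbf G$ has type $E_7$ or $E_8$, so $\Lambda=1$. In $E_7$, the root system of $\mathbf H$ is $E_6$. In $E_8$, it is one of $E_6$, $E_6A_1$, $E_6A_2$, $E_7$, $E_7A_1$. All members of $I$ come from nonprincipal $\gamma$.

**Proof of (a).** Since $|\Lambda|$ is odd, two heights can occur only in Case 1 with a component $A_2$, or in Case 3 with type $E_6A_2$.

In the first situation the three $\tilde\chi_\gamma$ have different degrees, so $\Lambda$ fixes each of them. Each then has $|\Lambda|$ constituents, and the claim follows.

In the second, take $\tilde G=G$. The members of $I$ correspond to products $E\otimes\phi$, where $E$ is nonprincipal for the $E_6$ component and $\phi$ is unipotent for the $A_2$ component. The two choices of $E$ are complex conjugate, so they have equal degrees and equal multiplicities in each $R_T1$. It suffices to show that all three $\phi$ occur.

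As two heights occur, some $\chi\in I$ has $\phi=1$ or $\phi=\mathrm{St}$. Fix a torus of the $E_6$ component for which $E$ has nonzero multiplicity. Combine it with the three types of torus of the $A_2$ component. Their orders are $(Q-1)^2$, $Q^2-1$ and $Q^2+Q+1$, and these have distinct 2-parts. The character $\chi$ has nonzero multiplicity for all three resulting tori.

Let $\pi$ be $d$ followed by projection onto the span of $\mathcal E(G,s)$. It preserves $\mathbb CI$, because $d$ preserves blocks. By (1) and Vandermonde's determinant, $\chi,\pi\chi,\pi^2\chi$ have linearly independent vectors of multiplicities for our three tori. So all three $\phi$ occur.

**Proof of (b).** Let $(M,\mu)$ be the cuspidal support of $\chi$ or of $\chi'$. Let $r$ be the $\mathbb F_q$-rank of $Z(\mathbf M)$.

The Harish-Chandra restriction of $\chi+\chi'$ to $M$ is a nonzero character whose constituents have labels of odd order. So its value at a 2-element $t\in Z(\mathbf M)^F$ is its degree. That value is also an average of values $(\chi+\chi')(tv)$, with $v$ in the unipotent radical. These vanish unless $t\in Z$. Since $Z(\mathbf M)^F$ contains $(\mathbb F_q^\times)^r$, we obtain
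$$r\le\text{the rank of }Z. \tag{2}$$

In Case 3, two different degrees force $\mathbf G=E_8$. Then $Z=1$, so $\chi$ and $\chi'$ are cuspidal by (2). Their Jordan correspondents are therefore cuspidal [GM, §3.2]. But for each listed $\mathbf H$, the nonprincipal cuspidal unipotent characters have at most one degree. This follows from (U1), since a group of type $A$ has at most one cuspidal unipotent character. So Case 3 does not occur.

In Case 1, $\mathbf H$ has a single component, of type $A_1$. Duality exchanges the two members of $\mathcal E(\tilde G,\tilde s)$ and commutes with restriction to $G$. In Case 2, duality exchanges the two members of the Harish-Chandra series. So in both cases $\chi^*(1)=\chi'(1)\ne\chi(1)$.

Now let $(M,\mu)$ be the cuspidal support of $\chi$. We claim that its relative Weyl group has order at most two. If $Z$ is cyclic, this follows from (2). Otherwise $\mathbf G$ has type $D$, so $\Lambda=1$ and $|\mathcal E(G,s)|=2$. The relative Weyl group then has at most two irreducible characters, which proves the claim. Hence $R_M^G\mu=\chi+\chi^*$.

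This character has the same degree as $\chi+\chi'$, which is divisible by $|S|_2$. So $\mu$ has defect zero as a character of the corresponding parabolic subgroup of $S$. Thus $\chi+\chi^*$ is projective, and so is its part in $B$. Since $\chi$ has positive defect, $\chi^*$ lies in $B$. Therefore $\chi^*=\chi'$. ∎

## 5. The remaining classes in Lie type

### 5.1. Three simple modules

**Proposition 5.1.** *For $n\ge4$, no block of $S$ lies in the quaternion class $(3B)$, or in the semidihedral classes $(3H)$, $(3B_2)$, $(3C_{2,1})$.*

*Proof.* Let $B$ have type Q3 or S3. By Proposition 3.2,
$$\{\chi_1,\chi_2\}\subseteq I\subseteq\{\chi_1,\chi_2,\xi,\xi'\}.$$

Suppose first that $I$ contains a character of height $n-2$. Then Proposition 4.1(a) applies, with $(Q+1)_2=2^{n-2}$. In particular $Q\equiv-1\pmod4$. Also $\chi_1(1)+\chi_2(1)=\psi_\lambda(1)$, and $\psi_\lambda$ has height one. So after renumbering by $(12)(34)$ if necessary, there is a nonzero integer $c$ with
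$$\chi_1(1)=c,\qquad\chi_2(1)=-cQ^3,\qquad |S|_2=4\,\bigl(c(Q+1)\bigr)_2. \tag{3}$$

*Type Q3.* By Lemma 2.1(a),
$$\Phi(1)=2(\chi_1-\chi_2)(1),\qquad \Phi'(1)=2(\chi_3-\chi_4)(1).$$
If (3) held, then $\Phi(1)=2c(Q+1)(Q^2-Q+1)$ would not be divisible by $|S|_2$. So $\xi,\xi'\notin I$. Lemma 3.1 now gives $\Phi'(1)=0$, that is, $\chi_3(1)=\chi_4(1)$. This excludes $(3B)$ as in Corollary 3.3.

*Type S3.* We first show that $\xi\in I$. Suppose not. Fix any $\mathbf T$, put $a=|A_T|$, and let $\kappa$ be the constant $(\chi_1-\chi_2)_T$.

Since $\Phi$ and $\Phi'$ are projective, both $\xi_T$ and $(\chi_4-\chi_3)_T$ equal $\kappa$ on $A_T\setminus\{1\}$. Both have sum zero, so both equal $(1-a)\kappa$ at the identity. At level 1 we have
$$(\chi_1-\chi_2)+(\chi_4-\chi_3)+2\xi=0.$$
By (T1), $(4-3a)\kappa=0$, so $\kappa=0$. Thus $\xi_T=0$ for every $\mathbf T$. This contradicts (T3) at $u=1$.

So (3) holds, and $\xi(1)=\pm cQ(Q+1)$. The minus sign would give $\Phi(1)=c(Q+1)(Q^2+1)$, which is not divisible by $|S|_2$. Hence, by Lemma 2.1(a),
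$$\xi(1)=c(Q^2+Q),\qquad\chi_3(1)=c(Q^2+Q+1),\qquad\chi_4(1)=-cQ(Q^2+Q+1).$$

In $(3B_2)$ and $(3C_{2,1})$ the character of height $n-2$ has the largest degree. Here $|\xi(1)|<|\chi_3(1)|$, so these classes are excluded.

The product of the four $\chi_i(1)$ is positive. So the relation $\chi_1(1)+\chi_2(1)=\chi_3(1)+\chi_4(1)$ splits the four unsigned degrees into two pairs with equal sums. In $(3H)$ one of them is the sum of the other three, so $(3H)$ is excluded too. ∎

### 5.2. Extensions of degree two

**Proposition 5.2.** *Let $b$ be a block of $S$ of type D3. Suppose that $\chi+\chi'$ is projective, where $\chi,\chi'\in\mathrm{Irr}(b)$ have height zero and different degrees. Let $\hat S$ contain $S$ with index two and stabilise $b$. Then a defect group of the block of $\hat S$ covering $b$ contains an involution outside $S$.*

*Proof.* By the table in §2, $\chi+\chi'$ is $\pm(\chi_1-\chi_2)$ or $\pm(\chi_3-\chi_4)$. The latter has degree zero by Corollary 3.3. So $\chi+\chi'$ is the only such sum, and is therefore $\hat S$-invariant. Also $I=\{\chi,\chi'\}$, so Proposition 4.1(b) applies.

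Consider the $S$-classes of pairs $(P,\nu)$, where $P\le S$ is parabolic and $\nu\in\mathrm{Irr}(P/O_p(P))$. Since $\chi'=\chi^*$, the definition of duality gives
$$\pm1=\sum_{(P,\nu)}\pm\langle\nu^S,\chi\rangle\langle\nu^S,\chi'\rangle .$$
By transitivity of Harish-Chandra induction, any $\nu^S$ containing $\chi$ is a subcharacter of $R_M^G\mu=\chi+\chi'$. So the number of classes with $\nu^S=\chi+\chi'$ is odd.

The parabolic subgroups are the overgroups of Sylow $p$-normalisers. Hence $\hat S/S$ permutes these classes, and it fixes one. Let $\hat P$ be the stabiliser in $\hat S$ of a pair $(P,\nu)$ in that class. Then $\hat S=S\hat P$ and $\hat P\cap S=P$.

Extend $\nu$ to a character $\hat\nu$ of $\hat P$, and put $\Theta=\hat\nu^{\hat S}$. Then $\Theta|_S=\chi+\chi'$, so $\Theta$ lies in the block covering $b$.

Since $|S|_2$ divides $\nu^S(1)$, the character $\nu$ has defect zero. So the block of $\hat\nu$ has a defect group of order at most two. Therefore $\Theta$ vanishes at all levels above 2.

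If the proposition were false, $\Theta$ would vanish on all of $\hat S\setminus S$. Then
$$2\langle\Theta,\Theta\rangle=\langle\Theta|_S,\Theta|_S\rangle=2,$$
so $\Theta$ would be irreducible. This contradicts Clifford's theorem, because $\chi(1)\ne\chi'(1)$. ∎

## 6. The other quasisimple groups

**Lemma 6.1.** *Let $S$ be a quasisimple group with centre of odd order that is not one of the groups of §3. If a block of $S$ has a dihedral, semidihedral or generalised quaternion defect group of order at least 16, then it has type S3 with $n=4$, and is not in class $(3H)$.*

*Proof.* If the defect group is a Sylow subgroup, then $S=M_{11}$, by [BS], [GW] and [ABG]. Suppose that it is not a Sylow subgroup.

In characteristic 2, all defect groups are trivial or Sylow [Hu]. The Ree groups ${}^2G_2(q)$ and the groups $3.A_6$ and $3.A_7$ have Sylow 2-subgroups of order 8.

The defect groups of alternating groups are Sylow 2-subgroups of groups $A_{2w}$ [JK]. These have order at most 8 if $w\le3$, and contain $C_2^4$ otherwise.

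There remain the sporadic groups, the Tits group, their odd covers, and the exceptional odd covers of $\mathrm{PSU}_4(3)$, $\Omega_7(3)$ and $G_2(3)$. For this finite list we quote the tables [La], [At], as does [M]. The only blocks that arise are one of $HN$ and one of the Monster.

The three blocks found are semidihedral with $n=4$ and $l(B)=3$. Their degrees of height zero are:

- for $M_{11}$: 1, 11, 45, 55;
- for $HN$: 214016, 1575936, 3200000, 4561920;
- for the Monster: 9416031858681585751556096, 14930164283563048960000000, 124058385593021471188320256, 129572518017902934396764160.

In each list the largest degree is smaller than the sum of the other three. So the class is not $(3H)$. ∎

## 7. Proof of the theorem

**Lemma 7.1.** *Let $Y\trianglelefteq X$ have odd prime index $r$. Let $B$ be a block of $X$ with defect group as in §2, covering a block $b$ of $Y$. Then $B$ and $b$ have isomorphic defect groups and the same decomposition matrix, with the same heights.*

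*Proof.* The defect groups agree because the index is odd. If $b$ is not $X$-stable, induction gives the result. So suppose that $b$ is stable, and let $\eta$ generate $\mathrm{Irr}(X/Y)$.

Assume $\eta B=B$. A character of height one in $b$ either has $r$ extensions in $B$, or lies in an orbit of length $r$ under a single character of $B$. In each block the characters of height one have a common degree, so the same alternative holds for all of them. Their numbers in $B$ and $b$ then differ by a factor $r$. But both numbers are $2^{n-2}-1$.

So $\eta B\ne B$. Every irreducible ordinary or Brauer character of $B$ therefore restricts irreducibly, and is the only extension in $B$ of its restriction. Thus restriction gives the required bijections. ∎

Let $(X,B)$ be a counterexample to the theorem, with defect group $D$. Put $Z_0=O_{2'}(Z(X))$. Choose the counterexample with $|X:Z_0|$ minimal, and then with $|X|$ minimal.

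We use two standard Morita equivalences over a complete discrete valuation ring. Both preserve defect groups, decomposition matrices and heights.

- *Fong–Reynolds* [Na, Theorem 9.14]. If $B$ covers a block of a normal subgroup, then $B$ is equivalent to a block of the stabiliser of that block.
- *Külshammer–Puig* [KP]. Suppose $B$ covers a stable nilpotent block of $Y\trianglelefteq X$ with defect group $P$. Then $B$ is equivalent to a block of a central extension, with kernel of odd order, of a group of order $|X:Y|\,|P|$.

By the first and minimality, $B$ covers a unique block of each $Y\trianglelefteq X$. That block has defect group $D\cap Y$.

**Step 1: normal subgroups.** If $D\cap Y\ne1$, then it contains $z$. The fusion listed in §2 leaves these possibilities for $D\cap Y$:

- $1$ or $D$;
- $\langle z\rangle$, in type Q3;
- the dihedral subgroup $D_0$ of index two, in type S2. This subgroup contains all involutions of $D$.

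Suppose $O_2(X)\ne1$. Its centre is then $\langle z\rangle$, so $z\in Z(X)$ and the type is Q3. The corresponding block of $X/\langle z\rangle$ has the same Brauer characters, and its ordinary characters keep their heights. It is dihedral of class $(3B)$ and defect $n-1\ge4$, contrary to minimality. So $O_2(X)=1$.

Suppose $|D\cap Y|\le2$. The covered block of $YZ_0$ is then nilpotent. Külshammer–Puig and minimality give $|YZ_0:Z_0|\le|D\cap Y|$. Since $O_2(X)=1$, we conclude:
$$|D\cap Y|\le2\quad\Longrightarrow\quad Y\le Z_0. \tag{4}$$

**Step 2: there is one component.** By (4), the Fitting subgroup of $X$ is $Z_0$. So the layer $E$ of $X$ is nontrivial and has centre of odd order.

The group $D\cap E$ is the direct product of defect groups of blocks of the components. It is $D$ or $D_0$, so its centre has order two. Hence exactly one component $S$ contributes a nontrivial factor. Both $S$ and the product of the other components are normal in $X$, and that product is trivial by (4).

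Thus $X/SZ_0$ embeds in $\mathrm{Out}(S)$, and $X/S$ is solvable. Corollary 3.3, Proposition 5.1 and Lemma 6.1 show that $X\ne S$.

**Step 3: the quotient $X/S$.** All covered blocks are stable. So along a chief series from $S$ to $X$, a factor of 2-power order multiplies the order of the defect group by its own order [Na, Theorem 9.17]. A factor of odd order leaves it unchanged. Therefore
$$|X:S|_2=|D:D\cap S|\le2.$$
By Lemma 7.1 and minimality, $X$ has no normal subgroup of odd prime index. So $X$ has a subgroup $Y\ge S$ of index two, and $|Y:S|$ is odd. The type is S2, and $D\cap Y=D\cap S=D_0$.

Let $b_Y$ and $b$ be the covered blocks of $Y$ and $S$. Let $\eta$ be the nontrivial character of $X/Y$.

The number of characters of height one in $B$ is odd, so one of them is fixed by $\eta$. Its restriction to $Y$ is a sum of two conjugate characters. Its Brauer constituents have multiplicity one by Table 1, so each of them also splits on $Y$.

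In class $(2B_4)$ this gives $l(b_Y)=4$, which is impossible for a dihedral defect group [Br]. So the class is $(2B_1)$. Then $l(b_Y)=3$ and $|D_0|\ge16$.

**Step 4: the contradiction.** In class $(2B_1)$ the sum of the four characters of height zero is projective, and they have two distinct degrees. They restrict irreducibly to $Y$, because $|X:D|=|Y:D_0|$. They therefore form two orbits under multiplication by $\eta$.

So $b_Y$ has two characters of height zero and different degrees whose sum is projective. By repeated use of Lemma 7.1, the same holds for $b$, and $b$ has type D3. By Lemma 6.1, $S$ is one of the groups of §3.

Put $\hat S=SD$. The block of $\hat S$ covering $b$ has the same idempotent $e_b$ as $b$. Since $e_B=e_Be_b$, we have $\mathrm{Br}_D(e_b)\ne0$. The defect groups of this block have order $2|D_0|$, so $D$ is one of them.

Proposition 5.2 now gives an involution in $D\setminus D_0$. There is none. This proves the theorem. ∎
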